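\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathbf{RT}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark:} }

\title{Ramsey--Tur\'an phase transitions by counting stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Hu and Simonovits settled a question of Erd\H os and S\'os by
showing that a $K_5$-free graph with $n$ vertices and independence
number below $\sqrt{n\log n}/\omega$, where $\omega\to\infty$, has at
most $n^2/\omega^{1/4}$ edges. We derive the better bound
$2n^2/\omega^{2/5}$, for all $n\ge2$ and $\omega\ge1$, from a single
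count of the stars with five leaves. A similar count proves and
strengthens their extensions to $K_{pq}$ and $K_{pq-1}$, without the
Regularity Lemma and without hypergraphs.

\medskip
Keywords: Ramsey, Tur\'an, independence number, double counting
\end{abstract}

\section{Introduction}

{\bf Notation.} Graphs are finite and simple, and $G_n$ is a graph
with $n$ vertices. We write $e(G)$ for the number of edges of $G$ and
$\alpha(G)$ for its independence number. The largest size of a vertex
set spanning no $K_p$ is $\alpha_p(G)$. For a set or sequence $X$ of
vertices, $N(X)$ is the set of vertices adjacent to every member of
$X$. Logarithms have base $2$.

\begin{definition}
The \emph{Ramsey--Tur\'an number} $\RT(n,H,m)$ is the largest value of
$e(G_n)$ over all $H$-free graphs $G_n$ with $\alpha(G_n)<m$. It is
$0$ if there is no such graph.
\end{definition}

Erd\H os and S\'os~\cite{ES} asked whether some $c>0$ satisfies
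$\RT(n,K_5,c\sqrt n)=o(n^2)$. The main theorem of Balogh, Hu and
Simonovits~\cite[Theorem 3.2]{BHS} gives more than this.

\begin{theorem}\label{thm:BHS}
If $\omega(n)\to\infty$, then for all large $n$,
\[
\RT\left(n,K_5,\frac{\sqrt{n\log n}}{\omega(n)}\right)
\le\frac{n^2}{\omega(n)^{1/4}}.
\]
\end{theorem}

We show that this theorem comes from one elementary inequality: every
$K_5$-free graph $G_n$ of average degree $d$ satisfies
\begin{equation}\label{eq:star}
n\,d^5\le n^3\alpha(G_n)^5+n^5\alpha_3(G_n).
\end{equation}
The left side is a lower bound on the number of stars with five
leaves. The two terms on the right count two kinds of such stars.

Section~\ref{sec:history} reviews earlier work, and
Section~\ref{sec:results} states our results. Section~\ref{sec:tools}
records two classical estimates, which are proved in the Appendix.
Theorem~\ref{thm:BHS} is proved in Section~\ref{sec:K5}, using only
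Lemma~\ref{lem:AKS}. Section~\ref{sec:general} treats larger cliques,
and Section~\ref{sec:open} poses two questions.

\section{History}\label{sec:history}

\subsection{Ramsey Numbers}

Let $\R(p,k)$ be the usual Ramsey number, and let $\Q(p,m)$ be the
least independence number of a $K_p$-free graph with at least $m$
vertices. By these definitions,
\begin{equation}\label{eq:RQ}
\alpha(G)<k\ \Longrightarrow\ \alpha_p(G)<\R(p,k),
\qquad
\alpha(G)<\Q(p,m)\ \Longrightarrow\ \alpha_p(G)<m.
\end{equation}
The Erd\H os--Szekeres bound gives $\R(p,k)\le k^{p-1}$. Ajtai,
Koml\'os and Szemer\'edi~\cite{AKS} proved $\R(3,k)=O(k^2/\log k)$,
and Kim~\cite{Kim} matched this from below. Thus
$\Q(3,n)=\Theta(\sqrt{n\log n})$.

\subsection{Ramsey--Tur\'an Theory}

Following Erd\H os and S\'os~\cite{ES}, take two copies of a
triangle-free graph with $n/2$ vertices and independence number
$\Q(3,n/2)$, and add all edges between them. The result is $K_5$-free,
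has at least $n^2/4$ edges, and has the same independence number. So
the order $\sqrt{n\log n}$ in Theorem~\ref{thm:BHS} is best possible.
The construction also shows that Theorem~\ref{thm:BHS} implies the
Ajtai--Koml\'os--Szemer\'edi bound. Every proof of the theorem must
therefore quote that bound, as \cite{BHS} does, or prove it again.

For larger cliques, Balogh, Hu and Simonovits proved the following
\cite[Theorems 3.4(a) and 3.3(a)]{BHS}. The case $q=2$ of (a) is due
to Sudakov~\cite{Sud}.

\begin{theorem}\label{thm:BHSgen}
Let $p,q\ge2$ and $\omega(n)\to\infty$. The bound
\begin{equation}\label{eq:turan}
\RT\big(n,K_s,\Q(p,f(n))\big)\le
\frac12\left(1-\frac1{q-1}\right)n^2+o(n^2)
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(a)] $s=pq$ and $f(n)=n2^{-\omega(n)\log^{1-1/q}n}$.
\item[(b)] $s=pq-1$, $p\ge3$ and
$f(n)=n2^{-\omega(n)\log^{(q-2)/(q-1)}n}$, provided that
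$\R\big(p-1,\Q(p,f(n))\big)<n^{1-\vartheta}$ for a constant
$\vartheta>0$ and all large $n$.
\end{itemize}
\end{theorem}

The matching lower bounds in~\cite{BHS} come from the Erd\H os--S\'os
construction with $q-1$ classes.

The proof of Theorem~\ref{thm:BHS} in~\cite{BHS} uses the Dependent
Random Choice Lemma to produce a large set in which every triple has
many common neighbors, and then embeds $K_5$ starting from that set.
The same lemma had been used to find large triangle-free sets in
$K_5$-free graphs; see Fox and Sudakov~\cite[Theorem 9.2]{FS}. The
proof of Theorem~\ref{thm:BHSgen} uses in addition the Regularity
Lemma, the Counting Lemma, and repeated applications of the hypergraph
form of dependent random choice due to Conlon, Fox and
Sudakov~\cite{CFS}. Later work~\cite{BCMM,HHWY} quotes or repeats this
argument.

\section{New Results}\label{sec:results}

\begin{theorem}\label{thm:K5}
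For every integer $n\ge2$ and every real $\omega\ge1$,
\[
\RT\left(n,K_5,\frac{\sqrt{n\log n}}{\omega}\right)
\le\frac{2n^2}{\omega^{2/5}}.
\]
\end{theorem}

This contains Theorem~\ref{thm:BHS}, since
$2\omega^{-2/5}\le\omega^{-1/4}$ for $\omega\ge128$.

For larger cliques, counting lowers the exponent $1-1/q$ in
Theorem~\ref{thm:BHSgen}(a) to $1/2$.

\begin{theorem}\label{thm:Kpq}
Let $p,q\ge2$ and $\omega(n)\to\infty$. Then \eqref{eq:turan} holds
with $s=pq$ and $f(n)=n2^{-\omega(n)\sqrt{\log n}}$.
\end{theorem}

For $p=2$ and any $q$, the exponent $1/2$ cannot be lowered further.
Indeed, for each $c<1/2$, Fox, Loh and Zhao~\cite{FLZ} give $K_4$-free
graphs with $(1/8-o(1))n^2$ edges and independence number below
$n2^{-\log^c n}$. The construction of Erd\H os, Hajnal, S\'os and
Szemer\'edi~\cite{EHSS} turns these into $K_{2q}$-free graphs with
$\big(\frac{3q-5}{6q-4}-o(1)\big)n^2$ edges and the same kind of bound
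on the independence number, and
$\frac{3q-5}{6q-4}>\frac12\big(1-\frac1{q-1}\big)$.

Some small cases of Theorem~\ref{thm:Kpq} are listed in the tables
of~\cite{BCMM} and attributed there to~\cite{BHS}, although the
exponent proved in~\cite{BHS} is $1-1/q$. We know of no earlier proof
for $q\ge3$.

\section{Tools}\label{sec:tools}

The first tool is the Ajtai--Koml\'os--Szemer\'edi bound with an
explicit constant.

\begin{lemma}\label{lem:AKS}
Let $k\ge2$. A triangle-free graph with independence number at most
$k$ has at most $8k^2/\log k$ vertices.
\end{lemma}

The second tool is needed only for Theorem~\ref{thm:Kpq}. A
\emph{$(q,t)$-blow-up} in $G_n$ is a sequence $(X_1,\dots,X_q)$ of
$t$-tuples of vertices such that every entry of $X_i$ is adjacent to
every entry of $X_j$ whenever $i\ne j$. A tuple may have repeated
entries. Let $\pi_q(t)$ be the number of $(q,t)$-blow-ups divided by
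$n^{qt}$. The following is a counting form of the Erd\H os--Stone
theorem~\cite{ESt}, in the quantitative version of Bollob\'as and
Erd\H os~\cite{BE}.

\begin{lemma}\label{lem:ES}
For $q\ge2$ and $\delta>0$ there is a constant $C$ with the following
property. If $n\ge2/\delta$ and
$e(G_n)\ge\big(1-\frac1{q-1}+2\delta\big)\frac{n^2}2$, then
$\pi_q(t)\ge2^{-Ct^2}$ for every integer $t\ge1$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:K5}}\label{sec:K5}

Let $G_n$ be $K_5$-free, with vertex set $V$ and average degree $d$.
Write $\alpha=\alpha(G_n)$ and $\alpha_3=\alpha_3(G_n)$.

A \emph{star} is a pair $(v,X)$ with $X\in V^5$ and $v\in N(X)$. By
convexity, there are $\sum_v\deg(v)^5\ge nd^5$ stars. They are of two
kinds.
\begin{itemize}
\item \emph{The center $v$ lies in a triangle $vuw$ inside $N(X)$.}
There are at most $n^3$ choices for $v,u,w$. The entries of $X$ lie in
$N(v,u,w)$, which is independent because $G_n$ is $K_5$-free. So there
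are at most $n^3\alpha^5$ such stars.
\item \emph{The center $v$ lies in no triangle inside $N(X)$.} For
each $X$, these centers form a triangle-free set. So there are at most
$n^5\alpha_3$ such stars.
\end{itemize}
This proves \eqref{eq:star}.

It remains to substitute $\alpha<\sqrt{n\log n}/\omega$. Since
$n<\R(5,\alpha+1)\le(\alpha+1)^4$, Lemma~\ref{lem:AKS} with
$k=\alpha+1\le2\alpha$ gives
$\alpha_3\le128\alpha^2/\log n\le128n/\omega^2$. Divide
\eqref{eq:star} by $n^6$ and use $\log n\le5n^{1/5}$:
\[
\left(\frac dn\right)^5
\le\frac{\alpha^5}{n^3}+\frac{\alpha_3}{n}
\le\frac{5^{5/2}}{\omega^5}+\frac{128}{\omega^2}
<\frac{4^5}{\omega^2}.
\]
Hence $e(G_n)=dn/2<2n^2/\omega^{2/5}$. \qed

\Remark Counting stars by convexity goes back to K\H ov\'ari, S\'os
and Tur\'an~\cite{KST}. It is also the first step in the proof of the
Dependent Random Choice Lemma, so the argument in~\cite{BHS} is the
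closest relative of this one. The saving comes from sorting the stars
by whether the center lies in a triangle. There is then no set to
select, no threshold for bad triples, no deletion step and no
embedding step.

\section{Proofs of Theorems~\ref{thm:Kpq} and~\ref{thm:BHSgen}}
\label{sec:general}

We now count blow-ups instead of stars. We try to replace the parts of
a blow-up by copies of $K_p$, one part at a time. At some part this
fails, and that part is then confined to a small set. Dragani\'c and
Sudakov~\cite{DS} use the same scheme to embed graphs of bounded
degree: they release the vertices of a clique one at a time and count
the cliques for which the embedding fails.

\begin{lemma}\label{lem:blowup}
If $G_n$ is $K_{pq}$-free, then
$\pi_q(t)\le q\,n^{pq}\big(\alpha_p(G_n)/n\big)^t$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Let $(X_1,\dots,X_q)$ be a blow-up. For $i=1,2,\dots$ in turn, and for
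as long as possible, choose a $p$-clique $A_i$ inside
\[
W_i=N(A_1,\dots,A_{i-1},X_{i+1},\dots,X_q).
\]
If all $q$ choices succeeded, then $A_1\cup\dots\cup A_q$ would be a
$K_{pq}$. So we reach an $i$ for which $W_i$ is $K_p$-free, and thus
$|W_i|\le\alpha_p(G_n)$. For $j<i$ we have
$A_j\subseteq W_j\subseteq N(X_i)$, so all entries of $X_i$ lie in
$W_i$.

The blow-up can therefore be specified by choosing $i$, then
$A_1,\dots,A_{i-1}$, then the tuples $X_j$ with $j\ne i$, and finally
$X_i\in W_i^t$. The numbers of options are at most $q$, $n^{pq}$,
$n^{(q-1)t}$ and $\alpha_p(G_n)^t$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kpq}]
Fix $\delta>0$. Let $n$ be large, and let $G_n$ be $K_{pq}$-free with
at least $\big(1-\frac1{q-1}+2\delta\big)\frac{n^2}2$ edges. Put
$t=\lceil\sqrt{\log n}\,\rceil$, so that $n\le2^{t^2}$.
Lemmas~\ref{lem:ES} and~\ref{lem:blowup} give
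\[
2^{-Ct^2}\le\pi_q(t)\le q\,2^{pqt^2}\big(\alpha_p(G_n)/n\big)^t.
\]
Taking $t$-th roots, $\alpha_p(G_n)\ge n2^{-(C+pq)t}/q\ge f(n)$. By
\eqref{eq:RQ}, $\alpha(G_n)\ge\Q(p,f(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BHSgen}]
In case (a), and in case (b) with $q\ge3$, we have $s\le pq$, and the
exponent of $\log n$ is at least $1/2$. So these cases follow from
Theorem~\ref{thm:Kpq}, with no hypothesis on Ramsey numbers.

In case (b) with $q=2$, let $G_n$ be $K_{2p-1}$-free with average
degree $d$ and $\alpha(G_n)<\Q(p,f(n))$. By \eqref{eq:RQ},
$\alpha_p(G_n)<f(n)=o(n)$ and $\alpha_{p-1}(G_n)<n^{1-\vartheta}$.
Count stars $(v,X)$ with $t=\lceil p/\vartheta\rceil$ leaves as in
Section~\ref{sec:K5}, according to whether $v$ lies in a $K_p$ inside
$N(X)$. The common neighborhood of a $K_p$ is $K_{p-1}$-free, so
\[
nd^t\le n^p\alpha_{p-1}(G_n)^t+n^t\alpha_p(G_n)\le n^t+o(n^{t+1}).
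\]
Hence $d=o(n)$.
\end{proof}

\section{Open problems}\label{sec:open}

We have not tried to optimize the exponent in Theorem~\ref{thm:K5}.

\begin{question}
For which $c$ is
$\RT\big(n,K_5,\sqrt{n\log n}/\omega\big)=O(n^2/\omega^c)$, uniformly
in $\omega\ge1$?
\end{question}

The next question is related to the problems on $K_6$ raised
in~\cite{BHS}.

\begin{question}
For $p\ge3$, can $\sqrt{\log n}$ in Theorem~\ref{thm:Kpq} be replaced
by $\log^c n$ for some $c<1/2$?
\end{question}

\appendix
\section{Proofs of Lemmas~\ref{lem:AKS} and~\ref{lem:ES}}

Both arguments are standard, and we include them to keep the paper
self-contained. The first is Alon's version~\cite{Alon} of an argument
of Shearer~\cite{Shearer}. The second is the usual induction for the
Erd\H os--Stone theorem, applied to counts.

\begin{proof}[Proof of Lemma~\ref{lem:AKS}]
Neighborhoods are independent, so all degrees are at most $k$. Let $I$
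be a uniformly random independent set, and put
$Z_v=k\,|I\cap\{v\}|+|I\cap N(v)|$. Then $\sum_vZ_v\le2k|I|\le2k^2$.
So it suffices to show that $\mathbb E Z_v\ge\frac14\log k$ for every
$v$.

Condition on $J=I\setminus(N(v)\cup\{v\})$, and suppose that exactly
$j$ neighbors of $v$ have no neighbor in $J$. Then $I\setminus J$ is
either $\{v\}$ or a subset of these $j$ vertices, and all $2^j+1$
outcomes are equally likely. So the conditional expectation of $Z_v$
is
\[
\frac{k+2^j\cdot j/2}{1+2^j}.
\]
If $j\ge\frac12\log k$, this is a weighted average of two numbers that
are at least $\frac14\log k$. Otherwise $1+2^j\le2\sqrt k$, and it is
at least $\frac12\sqrt k\ge\frac14\log k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ES}]
Implied constants depend only on $q$ and $\delta$. Repeatedly delete a
vertex whose degree is less than $1-\frac1{q-1}+\delta$ times the
current number of vertices. At least
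$\delta n^2/2-n/2\ge\delta n^2/4$ edges survive, so the remaining
graph has $m\ge n\sqrt{\delta/2}$ vertices. Since
$(m/n)^{qt}=2^{-O(t)}$, it suffices to prove the bound in this graph.

We show by induction on $j\le q$ that $\pi_j(t)\ge2^{-O(t^2)}$ for all
$t$. Clearly $\pi_1(t)=1$. Let $j<q$, put $T=\lceil2t/\delta\rceil$,
and fix a $(j,T)$-blow-up. On average, a vertex is non-adjacent to at
most $jT\big(\frac1{q-1}-\delta\big)\le(1-\delta)T$ of its $jT$
entries. By Markov's inequality, at least $\delta m/2$ vertices are
non-adjacent to at most $(1-\delta/2)T$ entries. Each of these
vertices is adjacent to at least $t$ entries of every part.

There are at most $2^{qT}$ ways to select $t$ positions in every part.
So, for some selection, the selected entries have at least
$\delta2^{-qT-1}m$ common neighbors. Moreover, a single selection has
this property for at least a $2^{-qT}$ fraction of all
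$(j,T)$-blow-ups. The selected entries, together with any $t$-tuple of
their common neighbors, form a $(j+1,t)$-blow-up. Each such blow-up
arises in at most $m^{j(T-t)}$ ways. Therefore
\[
\pi_{j+1}(t)\ge2^{-qT}\,\pi_j(T)\,\big(\delta2^{-qT-1}\big)^t
\ge2^{-O(t^2)},
\]
because $T=O(t)$.
\end{proof}

\end{document}
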